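\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\title{On the Cohomological Hall Algebra of valued quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
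We extend the Cohomological Hall Algebra of Kontsevich and Soibelman from quivers to valued quivers, that is, from symmetric to symmetrizable Cartan data. We prove that it has a Harder--Narasimhan factorization for every valued quiver and every stability, and that it is free (super)commutative when the quiver is symmetric. The latter is the valued version of the Kontsevich--Soibelman conjecture proved by Efimov. Donaldson--Thomas invariants of valued quivers can have negative coefficients; we obtain a positivity theorem that holds in this generality. We also factor the algebra along the positive roots in all finite types, including $B$, $C$, $F$ and $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver with vertex set $I$. Its Cohomological Hall Algebra (COHA) \cite{KS} is a sum of rings of symmetric polynomials
\begin{equation}\label{eqn:oplus}
\HH=\bigoplus_{\gamma\in\N^I}\C[z_{i,r}: i\in I,\ 1\le r\le\gamma(i)]^{\prod_i S_{\gamma(i)}},
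\end{equation}
with a multiplication that comes from extensions of representations. This paper studies what happens when the variables at vertex $i$ get a degree $c_i$ that depends on $i$. The pair $(Q,c)$ is a {\sl valued quiver}. Valued quivers give all symmetrizable root systems, just as quivers give the symmetric ones \cite{DR}.

For ordinary quivers the structure of $\HH$ is described by three theorems. For a Dynkin quiver it factors along the positive roots \cite{Rim}. For any quiver it factors along the slopes of a stability condition \cite{KS,FR}, see also \cite{DM}. For a symmetric quiver it is free supercommutative; this was conjectured in \cite{KS} and proved in \cite{Ef}. These theorems explain the quantum dilogarithm identities and the positivity of Donaldson--Thomas invariants: they exhibit the generating series as Poincar\'e series.

For valued quivers the generating series still make sense, since one can count representations over finite fields. However, the coefficients are now traces of Frobenius rather than Betti numbers, and they can be negative. Already for one arrow with $c=(2,3)$ there are $q^2-q+1$ stable representations of dimension $(1,1)$. Negative coefficients also occur in the corresponding quantum cluster algebra \cite{LLRZ}. So the cohomology of the moduli stack no longer accounts for the counts, and it is not clear that any graded algebra does.

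\bigskip

The aim of this paper is to show that all three structure theorems hold for valued quivers. In the example above, the role of the cohomology ring of the moduli stack is taken by the coordinate ring of the cusp $y^2=x^3$, whose Poincar\'e series is $(1-t+t^2)/(1-t)$. After the definitions in Sections \ref{sec:valued} and \ref{sec:coha} we discuss the following topics.

(1) In Sections \ref{sec:local} and \ref{sec:regular} we set up the method. Where no variable vanishes, the algebra is locally the COHA of an ordinary quiver. A depth argument carries information from there to the origin, where the Poincar\'e series is determined.

(2) Theorem \ref{thm:HN} is the Harder--Narasimhan factorization, for every valued quiver and every stability. This is the first main result.

(3) In Theorem \ref{thm:positivity} we deduce that the weighted number of semistable representations of a valued quiver always expands in $q^{-1}$ with nonnegative coefficients. We also give explicit $q$-integers whose product with the counting polynomial of stable representations has nonnegative coefficients.

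(4) The second main result is Theorem \ref{thm:free}: the COHA of a symmetric valued quiver is free, and its generators in each dimension vector form a free module of finite rank over a polynomial ring in one variable.

(5) Theorem \ref{thm:dynkin} is the factorization along positive roots for all finite root systems. In types $B$ and $C$ the factors can be chosen to be exterior subalgebras, as in \cite{Rim} for $A$, $D$, $E_6$, $E_7$.

\bigskip

Some ingredients have precedents. The polynomials in our multiplication formula are those used for symmetrizable quiver Hecke algebras \cite{KL}; compare also \cite{NW}. Localizing such a structure to an unfolded quiver is the idea of Webster's unfurling \cite{We}, and covering quivers are used for shuffle algebras of quantum loop groups in \cite{NeW}. The theorems of \cite{FR} and \cite{Ef} for ordinary quivers are inputs to our proofs, and we do not reprove them. What we add is the passage from the localized statements to the graded ones.

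Two limitations should be stated. We treat the COHA without potential, so we do not settle the positivity conjecture for skew-symmetrizable quantum cluster algebras (see \cite{Ta} for rank three). Also, our freeness theorem is for symmetric quivers; we do not prove the analogue of the integrality theorem of \cite{DM} for a generic stability on a non-symmetric quiver.

\section{Valued quivers---generalities}\label{sec:valued}

A valued quiver is a finite quiver $Q$, with vertex set $I$ and $n_{ij}$ arrows from $i$ to $j$, together with positive integers $c_i$ ($i\in I$). Loops and oriented cycles are allowed. We call it {\sl ordinary} if all $c_i=1$. Put $\ell_{ij}=\lcm(c_i,c_j)$, and let $L$ be the least common multiple of all the $c_i$. The Euler form on dimension vectors is
$$\chi(\gamma_1,\gamma_2)=\sum_i c_i\gamma_1(i)\gamma_2(i)-\sum_{i,j}n_{ij}\ell_{ij}\gamma_1(i)\gamma_2(j).$$

\subsection{Representations}
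Let $q$ be a prime power and $K_i=\F_{q^{c_i}}\subset\overline{\F}_q$. A representation $X$ of dimension vector $\gamma$ consists of a $K_i$-vector space $X_i$ of dimension $\gamma(i)$ for each vertex, and a $(K_i\cap K_j)$-linear map $X_i\to X_j$ for each arrow from $i$ to $j$. These form a hereditary abelian category, in which $\dim_{\F_q}\Hom-\dim_{\F_q}\Ext$ is given by $\chi$ \cite{DR}.

\subsection{Stability}
Fix a linear form $\theta:\Z^I\to\Z$. Put $|\gamma|=\sum_i\gamma(i)$, and define the slope of $\gamma\ne0$ as $\mu(\gamma)=\theta(\gamma)/|\gamma|$. A representation is semistable if no nonzero subrepresentation has larger slope. Let
$$S_\gamma(q)=\sum_X\frac1{|\Aut X|},$$
summed over the isomorphism classes of semistable representations of dimension vector $\gamma$.

An {\sl HN type} of $\gamma$ is a sequence $\gamma_\bullet=(\gamma_1,\dots,\gamma_s)$ of nonzero dimension vectors with sum $\gamma$ and $\mu(\gamma_1)>\dots>\mu(\gamma_s)$. Sorting all representations by their Harder--Narasimhan filtration, as in \cite{Re1}, gives
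\begin{equation}\label{eqn:count}
\prod_i\prod_{r=1}^{\gamma(i)}\frac1{1-q^{-c_ir}}
=\sum_{\gamma_\bullet}q^{\sum_{k<l}\chi(\gamma_k,\gamma_l)}\prod_k q^{\chi(\gamma_k,\gamma_k)}S_{\gamma_k}(q).
\end{equation}
Indeed, the left side is $q^{\chi(\gamma,\gamma)}$ times the weighted number of all representations, and the weighted number of those of type $\gamma_\bullet$ is $q^{-\sum_{k<l}\chi(\gamma_l,\gamma_k)}\prod_kS_{\gamma_k}(q)$. The recursion (\ref{eqn:count}) determines $S_\gamma$ as a rational function of $q$.

\section{COHA of a valued quiver}\label{sec:coha}

Let $\HH_\gamma$ be the summand of (\ref{eqn:oplus}), graded by $\deg z_{i,r}=c_i$. For sets of variables $z'$ and $z''$ of sizes $\gamma_1$ and $\gamma_2$ put
\begin{equation}\label{eqn:kernel}
K(z',z'')=\frac{\prod_{i,j}\prod_{r,s}\left((z''_{j,s})^{\ell_{ij}/c_j}-(z'_{i,r})^{\ell_{ij}/c_i}\right)^{n_{ij}}}{\prod_i\prod_{r,s}\left(z''_{i,s}-z'_{i,r}\right)}.
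\end{equation}
It is homogeneous of degree $-\chi(\gamma_1,\gamma_2)$.

\begin{definition}
For $f_1\in\HH_{\gamma_1}$ and $f_2\in\HH_{\gamma_2}$ let
\begin{equation}\label{eqn:product}
f_1*f_2=\sum f_1(z')f_2(z'')K(z',z'')\in\HH_{\gamma_1+\gamma_2}.
\end{equation}
The sum is over the {\sl shuffles}, that is, the ways of splitting the variables at each vertex $i$ into subsets of sizes $\gamma_1(i)$ and $\gamma_2(i)$.
\end{definition}

For an ordinary quiver this is the localization formula for the COHA multiplication \cite{KS}. As in that case, the sum is a polynomial, because it is symmetric and has at most simple poles along the diagonals. The product is associative: any bracketing of $f_1*\dots*f_s$ is the sum, over the shuffles into $s$ blocks, of $\prod_kf_k(z^{(k)})\prod_{k<l}K(z^{(k)},z^{(l)})$.

Each $\HH_\gamma$ is also a commutative ring in the usual way, and ideals of $\HH_\gamma$ and modules over $\HH_\gamma$ refer to this structure. If $\gamma=\sum\gamma_k$, then $\HH_{\gamma_1}\otimes\dots\otimes\HH_{\gamma_s}$ is a finite extension ring of $\HH_\gamma$. The $*$ product is $\HH_\gamma$-linear, so its image $\HH_{\gamma_1}*\dots*\HH_{\gamma_s}$ is an ideal.

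\begin{definition}
For $\gamma\neq 0$ let
$$\UU_\gamma=\sum_{\substack{\gamma_1+\gamma_2=\gamma,\ \gamma_1\neq 0\\ \mu(\gamma_1)>\mu(\gamma)}}\HH_{\gamma_1}*\HH_{\gamma_2},\qquad\qquad\HH^{ss}_\gamma=\HH_\gamma/\UU_\gamma.$$
\end{definition}

We write $h(M;t)=\sum_d\dim M_d\,t^d$ for the Poincar\'e series of a graded vector space.

\begin{example}\label{ex:cusp}
Let $Q$ be $1\to2$, with $c=(2,3)$ and $\mu(1,0)>\mu(0,1)$. Write $\HH_{11}=\C[x,y]$. Then
$$(1\in\HH_{01})*(1\in\HH_{10})=1,\qquad(1\in\HH_{10})*(1\in\HH_{01})=y^2-x^3,$$
so $\HH^{ss}_{11}=\C[x,y]/(y^2-x^3)$. The semistable representations are the nonzero $\F_q$-linear maps $\F_{q^2}\to\F_{q^3}$. Hence
$$h(\HH^{ss}_{11};t)=\frac{1-t^6}{(1-t^2)(1-t^3)},\qquad S_{11}(q)=\frac{q^6-1}{(q^2-1)(q^3-1)}=\frac{q^2-q+1}{q-1}.$$
\end{example}

\section{Local structure of the multiplication}\label{sec:local}

A {\sl configuration} is a finitely supported function $\delta:I\times\C\to\N$. Its {\sl type} is the dimension vector $i\mapsto\sum_a\delta(i,a)$, and $\theta(\delta)$, $|\delta|$, $\mu(\delta)$ refer to the type. The maximal ideals of $\HH_\gamma$ correspond to the configurations of type $\gamma$. We call $\delta$ {\sl invertible} if it is supported in $I\times\C^*$. The configuration supported in $I\times\{0\}$ is the {\sl origin}.

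Let $\OO_\delta$ be the completion of $\HH_\gamma$ at $\delta$. Place $\delta(i,a)$ of the variables $z_{i,r}$ at the point $(i,a)$. Then $\OO_\delta$ consists of the power series in the differences $z_{i,r}-a$ that are symmetric in the variables placed at the same point. Completion is exact on finitely generated modules, so it commutes with images, kernels and quotients.

The completion of $\HH_{\gamma_1}\otimes\dots\otimes\HH_{\gamma_s}$ at $\delta$ is
\begin{equation}\label{eqn:completed}
\bigoplus_{\substack{\delta_1+\dots+\delta_s=\delta\\ \delta_k\text{ of type }\gamma_k}}\OO_{\delta_1}\hot\cdots\hot\OO_{\delta_s}.
\end{equation}
On one summand the completed $*$ product is given by the same formula, summed over those shuffles that put $\delta_k(i,a)$ of the variables at $(i,a)$ in the $k$'th block. To see this, clear the denominators by multiplying with the Vandermonde determinants. Each term then extends continuously to (\ref{eqn:completed}), and it only depends on the summand singled out by its shuffle.

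\subsection{Invertible configurations}
Let $\widetilde Q$ be the ordinary quiver with vertex set $I\times\C^*$ that has $n_{ij}$ arrows from $(i,a)$ to $(j,b)$ if $a^{\ell_{ij}/c_i}=b^{\ell_{ij}/c_j}$, and none otherwise. An invertible configuration is a dimension vector for a finite full subquiver of $\widetilde Q$. We use the slope $\mu$ for $\widetilde Q$ too, and mark objects belonging to $\widetilde Q$ with a tilde.

\begin{lemma}\label{lem:cover}
If $\delta$ is invertible, then $\OO_\delta$ is isomorphic to the completion of $\widetilde\HH_\delta$ at the origin. On each summand of (\ref{eqn:completed}), the $*$ product of $Q$ is multiplication by the unit $E=\prod_{k<l}K/\widetilde K$, followed by the $*$ product of $\widetilde Q$.
\end{lemma}

\begin{proof}
For a variable placed at $(i,a)$ substitute $z=ae^{c_iu}$. This gives the isomorphism. A factor of the numerator of (\ref{eqn:kernel}) becomes a power of
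$$b^{\ell_{ij}/c_j}e^{\ell_{ij}u''}-a^{\ell_{ij}/c_i}e^{\ell_{ij}u'}.$$
This is $u''-u'$ times a unit if $a^{\ell_{ij}/c_i}=b^{\ell_{ij}/c_j}$, and a unit otherwise. A factor $be^{c_iu''}-ae^{c_iu'}$ of the denominator is $u''-u'$ times a unit if $a=b$, and a unit otherwise. Hence $E$ is a unit. It is symmetric within each block, and the two products are sums over the same shuffles.
\end{proof}

Multiplying the source of a map by a unit does not change its image. So ideals defined as sums of $*$ products have the same completions for $Q$ and $\widetilde Q$. In particular, this applies to $\UU_\gamma$ and $\widetilde\UU_\delta$.

\subsection{Separated configurations}
The {\sl level} of a point $(i,a)$ is the number $a^{L/c_i}$. Two configurations are {\sl separated} if no level occurs in both supports. A factor of (\ref{eqn:kernel}) that involves variables at two different levels is a unit.

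\begin{lemma}\label{lem:separated}
Let $\delta=\delta'+\delta''$, where $\delta'$, $\delta''$ are nonzero and separated, of types $\gamma'$, $\gamma''$. Put $\gamma=\gamma'+\gamma''$.
\begin{itemize}
\item[(a)] The completion of $\HH_{\gamma'}*\HH_{\gamma''}$ at $\delta$ is the unit ideal.
\item[(b)] The completion of $\HH^{ss}_\gamma$ at $\delta$ is zero if $\mu(\gamma')\neq\mu(\gamma'')$. Otherwise it is the completion of $\HH^{ss}_{\gamma'}\otimes\HH^{ss}_{\gamma''}$ at $(\delta',\delta'')$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\OO_\delta=\OO_{\delta'}\hot\OO_{\delta''}$. Let $\mathcal I(\delta_1,\delta_2)$ be the image of $\OO_{\delta_1}\hot\OO_{\delta_2}$ under $*$; it is the unit ideal if $\delta_1$ or $\delta_2$ is zero. A splitting $\delta=\delta_1+\delta_2$ induces splittings of $\delta'$ and $\delta''$. The shuffles for $\delta$ are pairs of shuffles for $\delta'$ and $\delta''$, and the factors of $K$ joining the two parts are units. Therefore
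$$\mathcal I(\delta_1,\delta_2)=\mathcal I(\delta'_1,\delta'_2)\cdot\mathcal I(\delta''_1,\delta''_2)\cdot\OO_\delta.$$
Taking $\delta_1=\delta'$ proves (a). Applied in the suitable order, (a) gives the first claim of (b).

Now let the slopes be equal. The inequality $\mu(\delta_1)>\mu(\gamma)$ says that the additive function $\theta-\mu(\gamma)|\cdot|$ is positive on $\delta_1$. It is then positive on $\delta_1'$ or on $\delta_1''$. So the completion of $\UU_\gamma$ lies in the ideal generated by $\UU_{\gamma'}$ and $\UU_{\gamma''}$. The splittings with $\delta_1''=0$ or $\delta_1'=0$ give the opposite inclusion.
\end{proof}

\section{Passing to the origin}\label{sec:regular}

Let $\gamma\ne0$. Put $\pi_{\gamma,i}=\prod_rz_{i,r}$ and $\pi_\gamma=\prod_i\pi_{\gamma,i}$. The invertible configurations are those where $\pi_\gamma$ does not vanish. We call a finitely generated graded $\HH_\gamma$-module {\sl regular} if multiplication by $\pi_\gamma$ is injective on it. Let $\mm\subset\HH_\gamma$ be the ideal of the origin, and let $H^j_\mm$ denote local cohomology, see \cite[Sect.~3.5]{BH}.

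\begin{lemma}\label{lem:regular}
\ 
\begin{itemize}
\item[(a)] Let $\phi:M\to M'$ be a map of finitely generated $\HH_\gamma$-modules, with $M$ regular. If the completion of $\phi$ at every invertible configuration is injective, then $\phi$ is injective.
\item[(b)] Let $\gamma=\gamma_1+\dots+\gamma_s$ with $s\ge2$ and all $\gamma_k\ne0$, and let $M_k$ be a regular $\HH_{\gamma_k}$-module. Then $M=M_1\otimes\dots\otimes M_s$ is a regular $\HH_\gamma$-module, and $H^1_\mm(M)=0$.
\item[(c)] Suppose an ideal $J\subset\HH_\gamma$ has a finite filtration such that $H^1_\mm$ vanishes on each subquotient. Then $\HH_\gamma/J$ has no nonzero submodule supported at the origin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The kernel is supported where $\pi_\gamma=0$. So a power of $\pi_\gamma$ kills it, and it is zero.

(b) Regularity follows from $\pi_\gamma=\pi_{\gamma_1}\cdots\pi_{\gamma_s}$. Suppose $M\neq0$. The elements $\pi_{\gamma_1},\pi_{\gamma_2}$ form an $M$-regular sequence in the homogeneous maximal ideal $\mathfrak n$ of $\HH_{\gamma_1}\otimes\dots\otimes\HH_{\gamma_s}$. Hence $H^1_{\mathfrak n}(M)=0$. The ideal generated by $\mm$ has radical $\mathfrak n$, so $H^1_\mm(M)=H^1_{\mathfrak n}(M)$.

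(c) We have $H^1_\mm(J)=0$ and $H^0_\mm(\HH_\gamma)=0$. The long exact sequence gives $H^0_\mm(\HH_\gamma/J)=0$.
\end{proof}

Both main theorems will be proved by the same induction. Regularity in smaller dimension vectors lets us check on $\widetilde Q$ that products are independent. Independent products have depth at least two, and this gives regularity in the next dimension vector.

\section{The Harder--Narasimhan factorization}\label{sec:HN}

Let $\gamma_\bullet=(\gamma_1,\dots,\gamma_s)$ be any sequence of nonzero dimension vectors with sum $\gamma$. Its {\sl polygon} is the piecewise linear function on $[0,|\gamma|]$ whose graph joins the points $(|\gamma_1+\dots+\gamma_k|,\theta(\gamma_1+\dots+\gamma_k))$, $0\le k\le s$. Its {\sl area} is the integral of this function. The least concave majorant of the polygon is the polygon of an HN type, obtained by merging consecutive terms of $\gamma_\bullet$. By associativity, merging terms can only enlarge the ideal $\HH_{\gamma_1}*\dots*\HH_{\gamma_s}$.

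Let $F^{\ge A}\subset\HH_\gamma$ be the sum of these ideals over the HN types of area at least $A$, and define $F^{>A}$ similarly. Suppose $\gamma_\bullet$ is an HN type of area $A$, and one factor of $f_1*\dots*f_s$ lies in $\UU_{\gamma_k}$. Then the product is a sum of products with $s+1$ factors. Their polygons lie above that of $\gamma_\bullet$, strictly so at one vertex. Hence the product lies in $F^{>A}$. We obtain $\HH_\gamma$-linear surjections
$$\phi_A:\bigoplus_{\substack{\text{HN types }\gamma_\bullet\\ \text{of area }A}}\HH^{ss}_{\gamma_1}\otimes\dots\otimes\HH^{ss}_{\gamma_s}\longrightarrow F^{\ge A}/F^{>A}.$$
On the summand of $\gamma_\bullet$ the degree is raised by $-\sum_{k<l}\chi(\gamma_k,\gamma_l)$. The smallest area $A_0$ is attained only by the type $(\gamma)$, and $F^{>A_0}=\UU_\gamma$.

\begin{fact}[\cite{FR}, see also \cite{Re1,KS}]\label{fact:ordinary}
For an ordinary quiver, restriction identifies $\HH^{ss}_\gamma$ with the equivariant cohomology of the semistable locus, and the Harder--Narasimhan stratification is equivariantly perfect. Thus
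\begin{equation}\label{eqn:series}
h(\HH_\gamma;t)=\sum_{\gamma_\bullet}t^{-\sum_{k<l}\chi(\gamma_k,\gamma_l)}\prod_kh(\HH^{ss}_{\gamma_k};t),
\end{equation}
where the sum is over the HN types of $\gamma$.
\end{fact}

Since the maps $\phi_A$ are surjective, (\ref{eqn:series}) is equivalent to their being isomorphisms.

\begin{theorem}\label{thm:HN}
For every valued quiver, every $\theta$, and every $\gamma\ne0$, the maps $\phi_A$ are isomorphisms and the module $\HH^{ss}_\gamma$ is regular.
\end{theorem}

\begin{proof}
We use induction on $|\gamma|$. For $|\gamma|=1$ we have $\UU_\gamma=0$, and there is nothing to prove. The map $\phi_{A_0}$ is always the identity.

Let $A>A_0$. Every summand in the source of $\phi_A$ has at least two factors. By induction and Lemma \ref{lem:regular}(b), the source is regular and its $H^1_\mm$ vanishes. Complete at an invertible configuration $\delta$. The splittings $\delta=\sum\delta_k$ that occur in (\ref{eqn:completed}), for the HN types $\gamma_\bullet$ of area $A$, are exactly the HN types of $\delta$ of area $A$ for the quiver $\widetilde Q$. By Lemma \ref{lem:cover}, the completed source and target of $\phi_A$ are those of $\widetilde\phi_A$. The two maps differ by multiplication with a unit on each summand of the source. Fact \ref{fact:ordinary} now shows that the completion of $\phi_A$ is injective. By Lemma \ref{lem:regular}(a), $\phi_A$ is injective, hence an isomorphism.

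It remains to show that the kernel $T$ of $\pi_\gamma$ on $\HH^{ss}_\gamma$ is zero. No invertible configuration is in its support. Let $\delta$ be neither invertible nor the origin. Then $\delta$ is the sum of two nonzero separated configurations: its part at level $0$, and the rest. By Lemma \ref{lem:separated}(b), the completion of $\HH_\gamma^{ss}$ at $\delta$ is zero or a completion of $\HH^{ss}_{\gamma'}\otimes\HH^{ss}_{\gamma''}$. By induction $\pi_\gamma=\pi_{\gamma'}\pi_{\gamma''}$ is injective on it. So $T$ is supported at the origin. But we have just filtered $\UU_\gamma$ with subquotients on which $H^1_\mm$ vanishes. Lemma \ref{lem:regular}(c) gives $T=0$.
\end{proof}

Choose a graded complement $W_\gamma$ of $\UU_\gamma$ in $\HH_\gamma$ for each $\gamma\ne0$.

\begin{corollary}\label{cor:HN}
The $*$ product induces an isomorphism
$$\bigoplus_{\text{HN types }\gamma_\bullet}W_{\gamma_1}\otimes\dots\otimes W_{\gamma_s}\xrightarrow{\ *\ }\HH_\gamma.$$
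Moreover, for any sequence $\gamma'_\bullet$ with sum $\gamma$, the ideal $\HH_{\gamma'_1}*\dots*\HH_{\gamma'_r}$ lies in the image of those summands whose polygon is at least the polygon of $\gamma'_\bullet$.
\end{corollary}

\begin{proof}
The first claim restates that the $\phi_A$ are isomorphisms. For the second, merge terms so that $\gamma'_\bullet$ is an HN type, and write each factor as $W\oplus\UU$. The terms with a factor $\UU$ belong to higher polygons, so descending induction on the area applies.
\end{proof}

\section{Positivity of the counting functions}\label{sec:positivity}

Call $\gamma$ {\sl coprime} if $\gcd_i(c_i\gamma(i))=1$ and $\mu(\gamma')\ne\mu(\gamma)$ for all $0<\gamma'<\gamma$. In this case a semistable representation $X$ is stable, so its endomorphisms form a finite field. Each $X_i$ is a vector space over this field, so its degree over $\F_q$ divides every $c_i\gamma(i)$, and the field is $\F_q$. Hence
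$$P_\gamma(q)=(q-1)S_\gamma(q)$$
is the number of isomorphism classes of stable representations. It is a polynomial, being a rational function over $\mathbb Q$ with integer values at all prime powers. Up to normalization it is the Donaldson--Thomas invariant of $\gamma$.

\begin{theorem}\label{thm:positivity}
Consider any valued quiver, any $\theta$, and any $\gamma\ne0$. Let $k>0$ belong to the additive semigroup generated by the numbers $c_i\gamma(i)$.
\begin{itemize}
\item[(a)] We have $q^{\chi(\gamma,\gamma)}S_\gamma(q)=h(\HH^{ss}_\gamma;q^{-1})$.
\item[(b)] The Laurent expansions of $S_\gamma(q)$ and $(q^k-1)S_\gamma(q)$ in $q^{-1}$ have nonnegative integer coefficients.
\item[(c)] If $\gamma$ is coprime, then $(1+q+\dots+q^{k-1})P_\gamma(q)\in\N[q]$. In particular $P_\gamma(q)\in\N[q]$ if $c_i=\gamma(i)=1$ for some $i$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:HN}, identity (\ref{eqn:series}) holds for valued quivers. For $t=q^{-1}$ it is the recursion (\ref{eqn:count}), which proves (a). Some monomial $f$ in the $\pi_{\gamma,i}$ has degree $k$. It divides a power of $\pi_\gamma$, so it acts injectively on $\HH^{ss}_\gamma$. Hence $(1-t^k)h(\HH^{ss}_\gamma;t)$ is the Poincar\'e series of $\HH^{ss}_\gamma/f\HH^{ss}_\gamma$. This gives (b), and (c) is a special case.
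\end{proof}

The last case of (c) covers framed representations, where one adds a vertex with $c_i=\gamma(i)=1$. The condition on $k$ cannot be dropped: in Example \ref{ex:cusp} the semigroup contains every $k\ge2$, and the conclusion fails for $k=1$.

\section{Structure of symmetric COHAs}\label{sec:symmetric}

In this section $n_{ij}=n_{ji}$ for all $i,j$. Let
$$\varepsilon(\gamma_1,\gamma_2)=\sum_i\gamma_1(i)\gamma_2(i)-\sum_{i,j}n_{ij}\gamma_1(i)\gamma_2(j).$$
Exchanging the two blocks of variables multiplies (\ref{eqn:kernel}) by $(-1)^{\varepsilon(\gamma_1,\gamma_2)}$. Hence
$$f_1*f_2=(-1)^{\varepsilon(\gamma_1,\gamma_2)}f_2*f_1.$$
Call the elements of $\HH_\gamma$ {\sl odd} if $\varepsilon(\gamma,\gamma)$ is odd. As in \cite{KS}, a change of signs in the product makes $\HH$ supercommutative for this parity.

Let $\HH_+=\bigoplus_{\gamma\ne0}\HH_\gamma$, let $\HH_+^s$ be its $s$'th power for $*$, and put $V=\HH_+/\HH_+^2$. Each $V_\gamma$ is a quotient ring of $\HH_\gamma$.

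\begin{theorem}\label{thm:free}
Let $Q$ be a symmetric valued quiver.
\begin{itemize}
\item[(a)] The algebra $\HH$ is freely generated by $V$. That is, if a homogeneous basis of $V$ is ordered and lifted to homogeneous elements of $\HH$, then the ordered monomials with no repeated odd element form a basis of $\HH$.
\item[(b)] Let $x$ be $\sum_{i,r}z_{i,r}^{L/c_i}$, or any $\pi_{\gamma,i}$ with $\gamma(i)>0$. Then $V_\gamma$ is a free $\C[x]$-module of finite rank. In particular $(1-t^{\deg x})h(V_\gamma;t)\in\N[t]$.
\end{itemize}
\end{theorem}

For an ordinary quiver, (a) together with (b) for the first choice of $x$ is Efimov's theorem \cite[Thm.~1.1]{Ef}. We will use (a) in that case.

\begin{proof}
Let $S_s$ act on $V^{\otimes s}$ so that exchanging adjacent factors of dimension vectors $\gamma_1,\gamma_2$ carries the sign $(-1)^{\varepsilon(\gamma_1,\gamma_2)}$. The action on the part of total dimension vector $\gamma$ is $\HH_\gamma$-linear. Let $M_{s,\gamma}$ be the coinvariants of this part. The product induces $\HH_\gamma$-linear surjections
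$$\psi_s:M_{s,\gamma}\longrightarrow(\HH_+^s/\HH_+^{s+1})_\gamma,$$
and (a) says that they are injective. We prove this, together with the regularity of $V_\gamma$, by induction on $|\gamma|$. The map $\psi_1$ is the identity.

Let $s\ge2$. The module $M_{s,\gamma}$ is a direct summand of a sum of modules $V_{\gamma_1}\otimes\dots\otimes V_{\gamma_s}$. By induction and Lemma \ref{lem:regular}(b), it is regular and its $H^1_\mm$ vanishes. Complete at an invertible configuration. The quiver $\widetilde Q$ is symmetric, and Lemma \ref{lem:cover} identifies the completions of $\HH_+^s$ and $V^{\otimes s}$ with those for $\widetilde Q$. Exchanging adjacent blocks multiplies $K$ by the sign belonging to $Q$, and $\widetilde K$ by the sign belonging to $\widetilde Q$. So multiplication by the units $E$ intertwines the two actions of $S_s$. It therefore identifies the completion of $\psi_s$ with that of $\widetilde\psi_s$, which is injective by Efimov's theorem. By Lemma \ref{lem:regular}(a), $\psi_s$ is injective.

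Now Lemma \ref{lem:regular}(c), applied to $J=(\HH_+^2)_\gamma$, shows that $V_\gamma$ has no nonzero submodule supported at the origin. By Lemma \ref{lem:separated}(a), a configuration in the support of $V_\gamma$ has only one level. Among such configurations, $\pi_\gamma$ and each of the elements $x$ in (b) vanish only at the origin. Hence they act injectively on $V_\gamma$, which completes the induction. Also, $V_\gamma/xV_\gamma$ is supported at the origin, so it is finite dimensional. This proves (b).
\end{proof}

\begin{example}
Let $Q$ be $1\rightleftarrows2$ with $c=(1,2)$, and call the variables at the two vertices $x_r$ and $y_r$. From (\ref{eqn:product}) one finds
$$V_{11}=\C[x_1,y_1]/(y_1-x_1^2),\qquad V_{21}=\HH_{21}/(x_1+x_2,\ y_1+x_1x_2).$$
In dimension vector $(2,1)$, sorting the monomials of Theorem \ref{thm:free} by the number of factors gives
$$\frac1{(1-t)(1-t^2)^2}=\frac1{1-t^2}+\frac t{(1-t)^2}+\frac{t^4}{(1-t)(1-t^2)^2}.$$
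The first term shows that the denominator $1-t$ of Efimov's theorem has to be changed for valued quivers.
\end{example}

\section{Structure of Dynkin COHAs of all types}\label{sec:dynkin}

Let $Q$ be connected, and suppose that the quadratic form $\chi(\gamma,\gamma)$ is positive definite. Every irreducible finite root system arises in this way. By \cite{DR} the indecomposable representations $A_\beta$ correspond to the positive roots $\beta$. The endomorphism ring of $A_\beta$ is $\F_{q^{c_\beta}}$, where $c_\beta=\chi(\beta,\beta)$. The positive roots can be listed as $\beta_1,\dots,\beta_N$, independently of $q$, so that
$$\Hom(A_{\beta_u},A_{\beta_v})=0\quad\text{and}\quad\Ext(A_{\beta_v},A_{\beta_u})=0\qquad\text{for }u<v.$$
We fix such a list. Let $J_u$ be the right ideal of $(\HH,*)$ generated by all $\HH_{m\beta_v}$ with $v\le u$ and $m\ge1$; thus $J_0=0$. Put
$$\PP_{u,m}=(\HH/J_{u-1})_{m\beta_u}.$$
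Let $\mathcal W_u\subset\bigoplus_{m\ge0}\HH_{m\beta_u}$ be any subspace, graded by $m$ and by degree, that maps isomorphically onto $\bigoplus_m\PP_{u,m}$.

\begin{theorem}\label{thm:dynkin}
\ 
\begin{itemize}
\item[(a)] We have $h(\PP_{u,m};t)=\prod_{r=1}^m(1-t^{rc_{\beta_u}})^{-1}$.
\item[(b)] The $*$ product induces an isomorphism $\mathcal W_1\otimes\dots\otimes\mathcal W_N\to\HH$.
\item[(c)] Suppose $\beta_u(i)=1$ and $c_i=c_{\beta_u}$ for some vertex $i$. Then for $\mathcal W_u$ one can take the polynomials that only depend on the variables at $i$. They form a subalgebra, isomorphic to the exterior algebra of $\C[z]$. In types $B_n$ and $C_n$ every positive root has such a vertex.
\end{itemize}
\end{theorem}

The rest of this section is the proof.

\subsection{A stability for each root}
Fix $u$. We claim that there is a $\theta$ with
$$\theta(\beta_v)>0\ \ (v<u),\qquad\theta(\beta_u)=0,\qquad\theta(\beta_v)<0\ \ (v>u).$$
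Otherwise, by Farkas' lemma, some $\gamma\ne0$ is a nonnegative combination of an initial segment of the list, and also of the complementary final segment. Since $\chi(\beta_v,\beta_w)\le0$ for $v<w$, this gives $\chi(\gamma,\gamma)\le0$, a contradiction. We may also assume that different positive roots have different slopes. Indeed, for $\beta\ne\beta'$ the nonzero vector $\beta/|\beta|-\beta'/|\beta'|$ has coordinate sum zero, so it is not proportional to $\beta_u$.

All summands of a semistable representation have the same slope. So, by Theorem \ref{thm:positivity}(a), $\HH^{ss}_\gamma=0$ unless $\gamma$ is a multiple of a root.

Let $J^>$ be the right ideal generated by the $\HH_\gamma$ with $\theta(\gamma)>0$. By Corollary \ref{cor:HN}, it is the span of the products $W_{\gamma_1}*\dots*W_{\gamma_s}$ over the HN types with $\mu(\gamma_1)>0$. In a nonzero product $\gamma_1$ is a multiple of a root, so $J^>=J_{u-1}$. In the same way $J_u$ is the span of the products with $\mu(\gamma_1)\ge0$.

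In particular $\PP_{u,m}=\HH^{ss}_{m\beta_u}$ for $m\geq 1$. The summands of a subrepresentation of $A_{\beta_u}$ have index at least $u$, so $A_{\beta_u}$ is semistable. Hence $A_{\beta_u}^{\oplus m}$ is the only semistable representation of dimension vector $m\beta_u$. Its automorphism group is $GL_m(\F_{q^{c_{\beta_u}}})$, and Theorem \ref{thm:positivity}(a) gives (a).

\subsection{The factorization}
By the description of $J_{u-1}$ and $J_u$, the products with only negative slopes (including the empty product) span a complement $Y'$ of $J_u$, and $*$ maps $\mathcal W_u\otimes Y'$ isomorphically onto $\HH/J_{u-1}$. We claim the same for any graded complement $Y$ of $J_u$.

As $Y$ and $Y'$ have the same graded dimensions, it is enough to prove surjectivity. We have
$$\HH=Y+J_{u-1}+(\mathcal W_u)_+*\HH,$$
where $(\mathcal W_u)_+$ is the part with $m\ge1$. Also $\mathcal W_u*\mathcal W_u\subset\mathcal W_u+J_{u-1}$. Finally $\mathcal W_u*J_{u-1}\subset J_{u-1}$, because $J_{u-1}=J^>$ and $\theta(\beta_u)=0$. Induction on $|\gamma|$ now gives $\HH=\mathcal W_u*Y+J_{u-1}$, as claimed.

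For $u=N$ no root has negative slope, so $\C\cdot1$ is a complement of $J_N$. Applying the claim for $u=N,N-1,\dots,1$ proves (b).

\subsection{The subalgebras}
Write $\beta=\beta_u$, and let $i$ be as in (c). The module $\PP_{u,1}$ is nonzero and regular, so its support contains an invertible configuration $\delta$. As it is graded, the support also contains all rescalings of $\delta$ by $(j,a)\mapsto(j,\lambda^{c_j}a)$, $\lambda\in\C^*$. Any $m$ general rescalings are pairwise separated. By Lemma \ref{lem:separated}(b) their sum is in the support of $\PP_{u,m}$, and its $m$ coordinates at the vertex $i$ are general. Hence the map
$$R_m=\C[z_{i,1},\dots,z_{i,m}]^{S_m}\longrightarrow\PP_{u,m}$$
is injective. By (a) it is bijective.

For $f\in R_m$ and $g\in R_{m'}$, sum (\ref{eqn:product}) first over the shuffles at the vertices other than $i$. The result is
$$\kappa_{m,m'}\cdot\frac{f(z')g(z'')}{\prod_{r,s}(z''_{i,s}-z'_{i,r})},$$
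where $\kappa_{m,m'}$ is a polynomial of degree $mm'(c_i-c_\beta)=0$. So $f*g$ is the constant $\kappa_{m,m'}$ times the product in the COHA of the quiver $A_1$. That COHA is the exterior algebra of $\C[z]$ \cite{KS}. To identify $\bigoplus R_m$ with it, we only need $\kappa_{m,1}\ne0$.

Apply Lemma \ref{lem:separated}(a) at one of the configurations above. It shows that $\HH_{m\beta}*\HH_\beta\not\subset\UU_{(m+1)\beta}$. Both $\UU_{m\beta}*\HH_\beta$ and $\HH_{m\beta}*\UU_\beta$ lie in $\UU_{(m+1)\beta}$. Hence $R_m*R_1\ne0$, as required.

Finally, use the standard coordinates for $B_n$ and $C_n$. In the root $e_j\pm e_k$ ($j<k$), the simple root $e_j-e_{j+1}$ has coefficient one. In the root $e_j$, respectively $2e_j$, the last simple root has coefficient one. In each case the two roots have the same length. This finishes the proof of Theorem \ref{thm:dynkin}. \qed

\begin{remark}
The Poincar\'e series of Theorem \ref{thm:dynkin}(b) give the valued version of Reineke's quantum dilogarithm identity \cite{Re2}, in which the factor of the root $\beta$ has parameter $t^{c_\beta}$. Also, each $\mathcal W_u$ contains $1\in\HH_{m\beta_u}$. Hence the products
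$$(1\in\HH_{m_1\beta_1})*\dots*(1\in\HH_{m_N\beta_N})$$
are linearly independent. The degree of such a product is $\dim_{\F_q}\Ext(X,X)$, where $X=\bigoplus_u A_{\beta_u}^{\oplus m_u}$. For ordinary Dynkin quivers these are the quiver polynomials \cite{Rim}, so they are the natural analogues of quiver polynomials in types $B$, $C$, $F$ and $G$.
\end{remark}

\end{document}
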